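\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[mathscr]{euscript}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cons}[theo]{Construction}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\opp}{^{\mathrm{op}}}
\newcommand{\oper}{\mathscr}
\newcommand{\on}{\operatorname}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\on{Map}}
\newcommand{\Fun}{\on{Fun}}
\newcommand{\Aut}{\on{Aut}}
\newcommand{\Mat}{\on{Mat}}
\newcommand{\colim}{\on{colim}}
\newcommand{\holim}{\on{holim}}
\newcommand{\h}{\widehat}
\newcommand{\CC}{\mathrm{C}^*}
\newcommand{\Ch}{\mathrm{C}_*}
\newcommand{\hCh}{\widehat{\mathrm{C}}_*}
\newcommand{\QQ}{\mathbb{Q}}
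\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\pab}{\oper{P}a\oper{B}}
\newcommand{\od}{\oper{D}}
\newcommand{\pugt}{\widehat{\underline{\mathrm{GT}}}}
\newcommand{\pgt}{\widehat{\mathrm{GT}}}
\newcommand{\is}{\mathbf{S}}
\newcommand{\ips}{\widehat{\mathbf{S}}}
\newcommand{\calg}{\mathbf{CAlg}_{\kk}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\g}{\mathfrak{g}}

\title[Automorphisms of the $p$-complete little disks operad]{A direct computation of the automorphisms of the $p$-complete little disks operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Horel's theorem that the pro-$p$ Grothendieck-Teichm\"uller group is the group of homotopy automorphisms of the little $2$-disks operad after pro-$p$ completion, Bousfield-Kan completion, or passage to cochains. We also reprove, without pro-spectra or Drinfeld associators, that this group acts faithfully on the $p$-complete stabilization of the operad.
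\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and let $\od$ be the operad of little $2$-disks, with $\od(0)$ a point. In \cite{Hor16}, Horel determined the homotopy automorphisms of three $p$-adic versions of $\od$. The purpose of this note is to derive his result from one elementary lemma about operads in groupoids, together with classical facts about $p$-completion.

Let $\pab$ be the operad of parenthesized braids and $\h{\pab}$ its aritywise pro-$p$ completion. As in \cite[Section 5]{Hor16}, we take Drinfeld's monoid $\pugt_p$ to consist of the continuous endomorphisms of $\h{\pab}$ that fix the objects, and $\pgt_p$ to be its group of units (see \cite{Dri90,Fre17} for the description by equations). A weak operad in an $\infty$-category is a product preserving functor on the algebraic theory of operads, and an operad $\oper{P}$ gives such a functor $N\oper{P}$. The main theorem contains Theorems 1.1, 1.3 and 5.1 of \cite{Hor16}.

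\begin{theo}[Horel]\label{theo: main}
Let $\kk$ be an algebraically closed field of characteristic $p$. Consider the following weak operads:
\begin{enumerate}
\item the pro-$p$ completion $\h{N\od}$, in pro-$p$-spaces;
\item the Bousfield-Kan completion $(\ZZ/p)_\infty N\od$, in spaces;
\item the Hopf cooperad $\CC(N\od,\kk)$, viewed as a weak operad in the opposite of the $\infty$-category of $E_\infty$-algebras over $\kk$.
\end{enumerate}
For each of them, the monoid of homotopy classes of endomorphisms is isomorphic to $\pugt_p$. In particular, the automorphism group in the homotopy category is $\pgt_p$.
\end{theo}

The proof in \cite{Hor16} adapts that of the profinite theorem of \cite{Hor17}. Between them, these two papers construct model structures on profinite groupoids, on pro-$p$ groupoids and on weak operads. They also compare strict, weak and $\infty$-categorical operads, and introduce a cofibrant replacement of $\pab$. We replace all of this by the following argument.

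Among operads in sets with a single element in arities $0$ and $1$, the operad of objects of $\pab$ is free on one binary operation. If $f$ is a homotopy coherent endomorphism of $\h{\pab}$, the pairs made of an object $x$ and an arrow with target $f(x)$ form an operad of that kind. So the choice of one arrow in arity $2$ determines an element of $\pugt_p$ homotopic to $f$. Two choices differ by a power of the full twist, which is central, so they determine the same element.

This argument is carried out in Lemma \ref{lemm: strict} and Proposition \ref{prop: groupoid case}. It uses no presentation of $\pab$ and no general rigidification theorem. To pass from $\h{\pab}$ to the three objects of the theorem, we quote results of Serre, Bousfield-Kan and Mandell about individual groups and spaces. They are stated in Section \ref{section: pro-p}.

The second result of \cite{Hor16} concerns the stabilization of $\od$. Write $L_p$ for the $p$-completion of spectra.

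\begin{theo}[Horel]\label{theo: stable}
The group $\pgt_p$ acts faithfully on $L_p\Sigma^\infty_+\od$ in the homotopy category of operads in $p$-complete spectra.
\end{theo}

Horel constructs this action by means of pro-$p$ spectra. He deduces its faithfulness from the existence of Drinfeld associators and the main theorem of \cite{Tam02}. In Section \ref{section: stable}, which is not needed for Theorem \ref{theo: main}, we give a proof that relies on none of these.

\subsection*{Sources of the ideas}
The reduction to groupoids, through the cohomology of pure braid groups and automatic continuity, is Horel's \cite{Hor17,Hor16}; see also \cite{BHR19,BH19}. The operadic description of the Grothendieck-Teichm\"uller group is developed by Fresse \cite{Fre17}, who proves the rational analogue of Theorem \ref{theo: main}. Both authors exploit the freeness of operads of objects and the rotation of disks. That the nullary operation does little harm is the theme of \cite{FTW17}. The auxiliary operad in Lemma \ref{lemm: strict} is an instance of the pseudo-limit of an arrow, familiar from two-dimensional algebra \cite{BKP89}. Lemma \ref{lemm: good} is known (compare \cite[Section 4]{LS07}), and its proof follows Serre's method \cite[I.2.6]{Ser97}.

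In the stable case, Tamarkin \cite{Tam02} had the idea of restricting to parenthesized permutations and of showing that tensor powers do not contribute to the resulting deformation complex. We use Hochschild complexes where he uses Harrison complexes, so that the required vanishing is the Eilenberg-Zilber theorem, and we work directly with braid groups.

\section{Pro-$p$ homotopy theory of pure braid groups}\label{section: pro-p}

\subsection{Pro-$p$-spaces}

Let $\is$ be the $\infty$-category of spaces. The $p$-finite spaces are those obtained from the spaces $K(\ZZ/p,n)$ by finite limits and retracts. If $\pi$ is a finite $p$-group, a central series shows that $K(\pi,1)$ is $p$-finite. The $\infty$-category $\ips_p$ of pro-$p$-spaces consists of the pro-objects in $p$-finite spaces. The completion $\h{X}\in\ips_p$ of a space $X$ corepresents $\Map(X,-)$ on $p$-finite spaces. There are functors
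\[\Mat:\ips_p\to\is,\qquad \CC:\ips_p\to(\calg)\opp,\]
which send $\{Y_i\}$ to $\holim_iY_i$ and to the $E_\infty$-algebra $\colim_i\CC(Y_i,\kk)$ respectively.

We need the following special cases of two classical theorems.

\begin{theo}[Mandell]\label{theo: Mandell}
Let $Y$ be a $K(\pi,1)$ with $\pi$ a finite $p$-group. For every space $Z$, the map
\[\Map(Z,Y)\to\Map_{\calg}(\CC(Y,\kk),\CC(Z,\kk))\]
is an equivalence.
\end{theo}

For $Z$ a point, this is the resolvability of $Y$ proved in \cite{Man01} (see Appendix A there for general $\kk$, or \cite[Section 2.6]{Lur11}). The general case follows since both sides take colimits in $Z$ to limits.

\begin{theo}[Bousfield-Kan, {\cite[III.6.4 and III.3.1]{BK72}}]\label{theo: BK}
Let $X$ be a connected space and $X\to\{Y_r\}$ a map to a tower of fibrations in which each $Y_r$ is a $K(\pi,1)$ for a finite $p$-group. Suppose that $\colim_rH^*(Y_r,V)\to H^*(X,V)$ is an isomorphism for every $\ZZ/p$-vector space $V$. Then the natural maps
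\[(\ZZ/p)_\infty X\to\holim_r\,(\ZZ/p)_rY_r\leftarrow\holim_rY_r\]
are equivalences, where $(\ZZ/p)_r$ is the $r$-th stage of the Bousfield-Kan tower.
\end{theo}

Bousfield and Kan choose base points, but the two maps do not depend on them.

\subsection{Completion of groups and groupoids}

For a finitely generated group $G$, put $\Phi^0G=G$ and $\Phi^{r+1}G=(\Phi^rG)^p[\Phi^rG,\Phi^rG]$. These subgroups are preserved by all homomorphisms and are compatible with finite products. Each $G_r=G/\Phi^rG$ is a finite $p$-group, and any homomorphism from $G$ to a finite $p$-group factors through some $G_r$. So $\h{G}=\lim_rG_r$ is the pro-$p$ completion of $G$, and its continuous cohomology is $H^*(\h{G},V)=\colim_rH^*(G_r,V)$.

An \emph{almost-direct product of free groups} is a group obtained from the trivial group by finitely many steps $Q\mapsto F\rtimes Q$, where $F$ is free of finite rank and $Q$ acts trivially on the abelianization of $F$. The decomposition $PB_n=F_{n-1}\rtimes PB_{n-1}$ of the pure braid group is such a step, because a pure braid sends each free generator to a conjugate of itself. The same then holds for $PB_n\times H=F_{n-1}\rtimes(PB_{n-1}\times H)$. Hence finite products of pure braid groups are almost-direct products of free groups.

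\begin{lemm}\label{lemm: good}
Let $G$ be an almost-direct product of free groups and $V$ a $\ZZ/p$-vector space with trivial action. Then $H^*(\h{G},V)\to H^*(G,V)$ is an isomorphism.
\end{lemm}

\begin{proof}
Write $G=F\rtimes Q$ and assume the result for $Q$. By Burnside's theorem, the automorphisms of a finite $p$-group that are trivial on its Frattini quotient form a $p$-group. So $Q$ acts on $F/\Phi^rF$ through $Q/\Phi^sQ$ for $s$ large. The resulting quotients $(F/\Phi^rF)\rtimes(Q/\Phi^sQ)$ are cofinal among the finite $p$-quotients of $G$. Therefore $\h{G}=\h{F}\rtimes\h{Q}$.

Free groups and free pro-$p$ groups have cohomological dimension at most one \cite[I.4.2]{Ser97}. Thus $H^j(\h{F},V)$ and $H^j(F,V)$ agree: they are $V$ for $j=0$, $\on{Hom}(F,V)$ for $j=1$, and zero otherwise. The action of $Q$ on them is trivial. By the inductive hypothesis, the map of Hochschild-Serre spectral sequences
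\[H^i(\h{Q},H^j(\h{F},V))\to H^i(Q,H^j(F,V))\]
is an isomorphism on the second page.
\end{proof}

\begin{rem}
In \cite{Hor16}, this property of pure braid groups is deduced from its profinite analogue. That implication fails for general groups: the finite group $\Sigma_3$ has trivial pro-$3$ completion, yet $H^3(\Sigma_3,\ZZ/3)\neq0$.
\end{rem}

Call a groupoid \emph{admissible} if it is connected, has finitely many objects, and its vertex groups are almost-direct products of free groups. For such a groupoid $C$, let $C_r$ be the quotient that identifies two arrows $\gamma,\gamma':x\to y$ when $\gamma^{-1}\gamma'\in\Phi^r\Aut(x)$. Writing $B$ for the nerve, we put
\[\h{C}=\lim\nolimits_rC_r,\qquad \BB C=\{BC_r\}_r\in\ips_p.\]
These constructions are functorial and preserve finite products. In forming $B\h{C}$ we ignore the topology of $\h{C}$.

By a theorem of Serre \cite[Theorem 1.17]{DDMS99}, every subgroup of finite index in a topologically finitely generated pro-$p$ group is open. For admissible $C$ and $D$, we therefore have an isomorphism of groupoids
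\begin{equation}\label{eq: Serre}
\colim_r\Fun(C_r,D_s)\cong\Fun(\h{C},D_s).
\end{equation}
In particular, every functor $\h{C}\to\h{D}$ is continuous.

\begin{prop}\label{prop: completions}
There are equivalences, natural in the admissible groupoid $C$,
\[\h{BC}\simeq\BB C,\qquad\CC(BC,\kk)\simeq\CC(\BB C),\qquad(\ZZ/p)_\infty BC\simeq\Mat(\BB C)\simeq B\h{C}.\]
Moreover, $\Mat$ and $\CC$ are fully faithful on the full subcategory of $\ips_p$ spanned by the objects $\BB C$.
\end{prop}

\begin{proof}
By Lemma \ref{lemm: good}, the map $\colim_r\Map(BC_r,Y)\to\Map(BC,Y)$ is an equivalence for $Y=K(\ZZ/p,n)$. Filtered colimits commute with finite limits, so it is an equivalence for all $p$-finite $Y$. This gives the first equivalence. The second is Lemma \ref{lemm: good} with $V=\kk$.

The functors $C_{r+1}\to C_r$ are full and bijective on objects. So $\{BC_r\}$ is a tower of Kan fibrations, and its homotopy limit is its limit $B\h{C}$. Lemma \ref{lemm: good} and Theorem \ref{theo: BK} identify this homotopy limit with $(\ZZ/p)_\infty BC$.

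The map $\Map(\BB C,\BB D)\to\Map(B\h{C},B\h{D})$ induced by $\Mat$ is the homotopy limit over $s$ of the nerves of the isomorphisms \eqref{eq: Serre}. Under the first two equivalences, the map induced by $\CC$ is the homotopy limit over $s$ of the maps
\[\Map(BC,BD_s)\to\Map_{\calg}(\CC(BD_s,\kk),\CC(BC,\kk)),\]
which are equivalences by Theorem \ref{theo: Mandell}.
\end{proof}

\section{Weak operads and strict maps}

Let $\Psi$ be the category of free operads in sets on finitely many generators, of any arities $n\geq0$. Its objects are the finite coproducts of the operads $T_n$, where $T_n$ is free on one generator of arity $n$. An operad in sets $\oper{P}$ has a nerve $N\oper{P}=\on{Hom}(-,\oper{P})$, which is a presheaf on $\Psi$ with
\[N\oper{P}(T_{n_1}\sqcup\dots\sqcup T_{n_k})=\oper{P}(n_1)\times\dots\times\oper{P}(n_k).\]
As for any algebraic theory, $N$ is an equivalence from operads in sets to functors $\Psi\opp\to\mathrm{Set}$ that preserve finite products. The same formula defines the nerve of an operad in groupoids or in simplicial sets, and $N$ remains fully faithful.

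The weak operads in an $\infty$-category $\mathbf{C}$ form the full subcategory of $\Fun(\Psi\opp,\mathbf{C})$ on the functors that preserve finite products. Maps of weak operads are thus simply maps of diagrams. For diagrams of groupoids they have the following explicit description, in which $u^*$ denotes the action of a morphism $u$ of $\Psi$.

\begin{defi}
Let $X$ and $Y$ be functors from $\Psi\opp$ to groupoids. A \emph{pseudonatural map} $f:X\to Y$ consists of functors $f:X(T)\to Y(T)$ and, for each $u:S\to T$, of isomorphisms $f_u(x):u^*f(x)\to f(u^*x)$, natural in $x\in X(T)$, such that
\begin{equation}\label{eq: cocycle}
f_{\id}(x)=\id,\qquad f_{uv}(x)=f_v(u^*x)\circ v^*f_u(x).
\end{equation}
It is \emph{strict} if all the $f_u(x)$ are identities. A \emph{homotopy} $\alpha:g\to f$ consists of isomorphisms $\alpha(x):g(x)\to f(x)$, natural in $x\in X(T)$, such that
\begin{equation}\label{eq: homotopy}
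\alpha(u^*x)\circ g_u(x)=f_u(x)\circ u^*\alpha(x).
\end{equation}
\end{defi}

The space $\Map(BX,BY)$ of maps in $\Fun(\Psi\opp,\is)$ is the nerve of the groupoid of pseudonatural maps and homotopies. This is true over any indexing category. Indeed, by the usual formula for maps of diagrams \cite{DK83}, this space is the homotopy limit of the cosimplicial space
\[[k]\mapsto\prod_{S_0\to\dots\to S_k}B\Fun(X(S_k),Y(S_0)).\]
The homotopy limit of a cosimplicial groupoid is its groupoid of descent data \cite[Section 2]{Hol08}, and the definition above spells out that groupoid.

Call an operad \emph{reduced} if it is a point in arities $0$ and $1$. Let $\oper{M}$ be the operad in sets generated by $e$ in arity $0$ and $\mu$ in arity $2$, with relations $\mu\circ_1e=\mu\circ_2e=\id$. The elements of $\oper{M}(n)$ are the parenthesized words that use each of the letters $1,\dots,n$ once, so $\oper{M}$ is reduced. In a reduced operad in sets $\oper{E}$, there is only one possible image for $e$, and the relations hold automatically. Hence evaluation at $\mu$ is a bijection
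\begin{equation}\label{eq: free}
\on{Hom}(\oper{M},\oper{E})\cong\oper{E}(2).
\end{equation}

\begin{lemm}\label{lemm: strict}
Let $\oper{P}$ and $\oper{Q}$ be reduced operads in groupoids, with $\on{Ob}\oper{P}=\oper{M}$. Let $f:N\oper{P}\to N\oper{Q}$ be a pseudonatural map and $\beta_0$ an arrow of $\oper{Q}(2)$ with target $f(\mu)$. There is a unique pair made of a strict map $g:N\oper{P}\to N\oper{Q}$ and a homotopy $\alpha:g\to f$ such that $\alpha(\mu)=\beta_0$.
\end{lemm}

\begin{proof}
Let $E(T)$ be the set of pairs $(x,\beta)$, where $x\in N\oper{M}(T)$ and $\beta$ is an arrow of $N\oper{Q}(T)$ with target $f(x)$. By \eqref{eq: cocycle}, the rule
\[u^*(x,\beta)=(u^*x,\;f_u(x)\circ u^*\beta)\]
makes $E$ a presheaf of sets on $\Psi$.

This presheaf preserves finite products. Indeed, let $u_i:S_i\to T$ be the inclusions into a finite coproduct. Giving $x$ is the same as giving the objects $u_i^*x$. Giving $\beta$ is then the same as giving the arrows $u_i^*\beta$, with targets $u_i^*f(x)$. Composition with the isomorphisms $f_{u_i}(x)$ turns these bijectively into arrows with targets $f(u_i^*x)$.

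So $E$ is the nerve of an operad in sets $\oper{E}$, which is reduced because $\oper{M}$ and $\oper{Q}$ are. By \eqref{eq: free}, there is a unique map $\oper{M}\to\oper{E}$ sending $\mu$ to $(\mu,\beta_0)$. By \eqref{eq: free} again, it is a section of the projection $\oper{E}\to\oper{M}$. In other words, there is a unique family of arrows $\alpha(x)$ with targets $f(x)$ such that
\begin{equation}\label{eq: section}
\alpha(\mu)=\beta_0,\qquad\alpha(u^*x)=f_u(x)\circ u^*\alpha(x).
\end{equation}

For a strict $g$, the second equation is exactly \eqref{eq: homotopy}. So $\alpha$ is forced, and so is $g$: the object $g(x)$ must be the source of $\alpha(x)$, and for $\gamma:x\to y$ we must have $g(\gamma)=\alpha(y)^{-1}f(\gamma)\alpha(x)$. These formulas do define a strict map, since \eqref{eq: section} and the naturality of $f_u$ give
\begin{align*}
g(u^*\gamma)&=u^*\alpha(y)^{-1}\circ f_u(y)^{-1}\circ f(u^*\gamma)\circ f_u(x)\circ u^*\alpha(x)\\
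&=u^*\alpha(y)^{-1}\circ u^*f(\gamma)\circ u^*\alpha(x)=u^*g(\gamma).\qedhere
\end{align*}
\end{proof}

\section{Proof of the main theorem}

We recall the operad $\pab$ from \cite[Chapters I.5 and I.6]{Fre17}. Its operad of objects is $\oper{M}$, and an arrow between two words is a braid whose strands join equal letters. Operadic composition inserts a braid in place of a strand. In particular, composition with $e$ erases a strand. The operad $\pab$ is reduced, and $\pab(n)$ is connected with vertex group $PB_n$. The operads $B\pab$ and $\od$ are weakly equivalent.

For $x\in\oper{M}(n)$, let $z(x):x\to x$ be the full twist. In $\od(n)$ it is the loop that rotates a configuration through one turn. Since rotations are automorphisms of the operad $\od$, the arrows $z(x)$ form a natural automorphism of the identity functor that is compatible with all operadic operations. By continuity, the same holds in $\h{\pab}$ for the powers $z(x)^\nu$ with $\nu\in\ZZ_p$. Extending $z$ componentwise to the nerve, we obtain
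\begin{equation}\label{eq: twist}
z(y)^\nu\circ\gamma=\gamma\circ z(x)^\nu,\qquad z(u^*x)^\nu=u^*z(x)^\nu
\end{equation}
for every arrow $\gamma:x\to y$ of $N\h{\pab}(T)$ and every $u:S\to T$. Since $z(\mu)$ generates $PB_2\cong\ZZ$, every automorphism of $\mu$ in $\h{\pab}(2)$ is of the form $z(\mu)^\nu$.

\begin{prop}\label{prop: groupoid case}
The map of monoids $\pugt_p\to\pi_0\Map(BN\h{\pab},BN\h{\pab})$ is an isomorphism.
\end{prop}

\begin{proof}
A strict endomorphism of $N\h{\pab}$ is an endomorphism of the operad $\h{\pab}$. It is continuous by \eqref{eq: Serre}, and by \eqref{eq: free} it fixes all objects as soon as it fixes $\mu$. So $\pugt_p$ is the set of strict endomorphisms that fix $\mu$.

Let $f$ be a pseudonatural endomorphism. As $\h{\pab}(2)$ is connected, there is an arrow $\beta_0:\mu\to f(\mu)$. Lemma \ref{lemm: strict} gives a strict $g$ homotopic to $f$ with $g(\mu)=\mu$. This proves surjectivity.

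Let $\alpha:g\to f$ be a homotopy between elements of $\pugt_p$, and write $\alpha(\mu)=z(\mu)^\nu$. By \eqref{eq: twist}, the arrows $z(x)^\nu$ form a homotopy $f\to f$, which has the same value at $\mu$. The uniqueness in Lemma \ref{lemm: strict} gives $g=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo: main}]
We may replace $N\od$ by the equivalent diagram $BN\pab$. The groupoids $N\pab(T)$ are admissible, so we can form $X=\BB N\pab$, which is a weak operad in $\ips_p$. By Proposition \ref{prop: completions}, the three diagrams in the theorem are equivalent to $X$, $\Mat(X)$ and $\CC(X)$. The last two are weak operads because $\Mat$ preserves products and by the K\"unneth theorem.

By the same proposition, $\Mat$ and $\CC$ are fully faithful on a full subcategory that contains the values of $X$. They are therefore fully faithful on diagrams in that subcategory, and the three endomorphism monoids are isomorphic. Finally $\Mat(X)\simeq BN\h{\pab}$, so Proposition \ref{prop: groupoid case} identifies them with $\pugt_p$.
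\end{proof}

\section{The stable case}\label{section: stable}

An operad in a symmetric monoidal $\infty$-category is an algebra over the colored operad that governs operads. Limits of such operads are computed aritywise. The functor $L_p$ is localization at the Moore spectrum $\mathbb{S}/p$. Since $L_p\Sigma^\infty_+$ is a symmetric monoidal functor from spaces to $p$-complete spectra, it preserves operads.

\subsection{The action}

A continuous endomorphism of $\h{\pab}$ descends to each quotient $\pab_r$, so $\pgt_p$ acts on the tower of operads $\{\pab_r\}$. The next lemma turns this into an action on $L_p\Sigma^\infty_+\od$.

\begin{lemm}\label{lemm: action}
The map $L_p\Sigma^\infty_+B\pab\to\lim_rL_p\Sigma^\infty_+B\pab_r$ is an equivalence.
\end{lemm}

\begin{proof}
Fix $n$ and let $Z_r$ be the cofiber of $\Sigma^\infty_+B\pab(n)\to\Sigma^\infty_+B\pab_r(n)$. It is connective and its mod $p$ homology is finite in each degree. Dualizing Lemma \ref{lemm: good}, we see that each tower $\{H_i(Z_r,\ZZ/p)\}_r$ is pro-zero. The same follows with coefficients in any finite abelian $p$-group, and then for the towers $\{\pi_i(Z_r\wedge\mathbb{S}/p)\}_r$ by the Atiyah-Hirzebruch spectral sequence. So the $p$-complete spectrum $\lim_rL_pZ_r$ vanishes modulo $p$, and hence is zero.
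\end{proof}

\subsection{Detecting the associator}

In this subsection, operads are non-symmetric, and dg operads are over $\QQ_p$ with arity $0$ discarded. We write $\Ch$ for normalized chains on the nerve, made lax symmetric monoidal by the shuffle map. For an admissible groupoid $C$, we put
\[\hCh(C)=\QQ_p\otimes_{\ZZ_p}\lim\nolimits_r\Ch(C_r,\ZZ_p).\]

The groups $PB_n$ form an operad $PB$ under insertion of braids. They also form a cosimplicial group: the outer cofaces add a strand on one side, the inner cofaces double a strand, and the codegeneracies erase one. Let $I_n$ be the augmentation ideal of $\QQ_p[PB_n]$.

\begin{cons}\label{cons: Lie}
Fix $w\geq1$. Identify $\mathrm{C}_j(PB_n,\QQ_p)$ with $I_n^{\otimes j}$ by sending $[\gamma_1|\dots|\gamma_j]$ to $(\gamma_1-1)\otimes\dots\otimes(\gamma_j-1)$. We call \emph{weight} the tensor product of the filtrations by powers of $I_n$. The bar differential $d$ and the operadic compositions respect it. Dividing by the elements of weight greater than $w$, we get a dg operad $\oper{O}$.

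The quotient map extends by continuity to a map of dg operads $\hCh(PB)\to\oper{O}$. Indeed, in the quotient of $(\ZZ/p^s)[PB_n]$ by a power of its augmentation ideal, the image of $PB_n$ is a finite $p$-group. For the same reason, elements of $\h{PB_n}$ have well-defined images in $\QQ_p[PB_n]/I_n^{w+1}$.

Write $\mu$ also for the canonical generator of $\oper{O}(2)_0$. Let
\[\g=\bigoplus_{n\geq2,\;j\geq1}\oper{O}(n)_j,\qquad\text{with $\oper{O}(n)_j$ in cohomological degree $n-j-1$.}\]
With the Gerstenhaber bracket and the differential $\partial=d+\delta$, where $\delta=[\mu,-]$, this is a dg Lie algebra. Its Maurer-Cartan elements are the maps $A_\infty\to\oper{O}$ that send $m_2$ to $\mu$. Here $A_\infty$ is the usual cofibrant dg operad with generators $m_n$ of degree $n-2$, for $n\geq2$. All of $\g$ has weight at least $1$, so $\g$ is nilpotent.
\end{cons}

Let $A^n=\bigoplus_{v\geq1}I_n^v/I_n^{v+1}$. For $1\leq v\leq w$, the complex $\on{gr}^v\g$ is the weight $v$ part of $\bigoplus_{n,j}(A^n)^{\otimes j}$. Up to sign, $\delta$ is the alternating sum of the cofaces of the cosimplicial vector space $(A^\bullet)^{\otimes j}$. Since $A^0=A^1=0$, the Eilenberg-Zilber and K\"unneth theorems give
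\begin{equation}\label{eq: EZ}
H^n((A^\bullet)^{\otimes j},\delta)=0\quad\text{for }n<2j.
\end{equation}
The three linking numbers $PB_3\to\ZZ^3$ induce a map $\ell:A^3\to\QQ_p[t_{12},t_{13},t_{23}]$.

\begin{lemm}\label{lemm: lifting}
Let $1\leq v\leq w$ and $h\in\on{gr}^v\g^0$. Suppose that $\partial h$ lies in the summand $A^3$ and that $\ell(\partial h)=0$. Then $h$ is the class of a cocycle of $\g$ of weight at least $v$.
\end{lemm}

\begin{proof}
Coboundaries lift to coboundaries, so we are free to subtract them from $h$. Write $h=h_1+\dots+h_j$ with $h_i\in(A^{i+1})^{\otimes i}$. If $j\geq2$, then $\delta h_j=0$ and $j+1<2j$. By \eqref{eq: EZ} we have $h_j=\delta b$, and subtracting $\partial b$ lowers $j$. We may thus assume that $h\in A^2$.

Write $z_n\in PB_n$ for the full twist. Then $h$ is the class of $c(z_2-1)^v$ for some $c\in\QQ_p$, and
\[0=\ell(\partial h)=\pm c\,\bigl(t_{23}^v-(t_{13}+t_{23})^v+(t_{12}+t_{13})^v-t_{12}^v\bigr).\]
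If $v\geq2$, the coefficient of $t_{12}t_{13}^{v-1}$ shows that $c=0$. If $v=1$, then $h$ is the class of $c\log z_2$, which is a cocycle. Indeed, $d$ vanishes on $1$-chains. Moreover, the cofaces of $z_2$ satisfy $d^0z_2\cdot d^2z_2=z_3=d^1z_2\cdot d^3z_2$, with commuting factors on each side, so $\delta\log z_2=0$.
\end{proof}

Let $\oper{K}(n)\subset\pab(n)$ consist of the parenthesizations of the word $12\cdots n$ and the trivial braids between them. These contractible groupoids form a non-symmetric suboperad $\oper{K}$. Let $a:(12)3\to1(23)$ be the associator.

\begin{prop}\label{prop: associator}
Let $\rho:\oper{K}\to\h{PB}$ be a map of operads in groupoids, arity $0$ included. Suppose that $\rho$ and the trivial map induce the same morphism $\Ch(\oper{K},\QQ_p)\to\hCh(PB)$ in the homotopy category of dg operads. Then $\rho(a)=1$.
\end{prop}

\begin{proof}
Put $f=\rho(a)$. Erasing any strand of $a$ gives an identity, so the linking numbers of $f$ vanish. We have $PB_3\cong F_2\times\ZZ$, and a free pro-$p$ group of finite rank embeds in noncommutative power series over $\ZZ_p$ by the Magnus expansion \cite[I.1.5]{Ser97}. So $f=1$ if $f\equiv1$ modulo every power of $I_3$. We assume that $f\equiv1$ modulo $I_3^w$, with $w\geq1$, and prove the congruence modulo $I_3^{w+1}$. We use Construction \ref{cons: Lie} with this value of $w$.

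Since the $\oper{K}(n)$ are contractible, there is a map $A_\infty\to\Ch(\oper{K},\QQ_p)$ with $m_2\mapsto\mu$ and $m_3\mapsto\pm[a]$. Every arrow of $\oper{K}(n)$ is a composite of arrows obtained from $a^{\pm1}$ by operadic composition with identities. Its image under $\rho$ is therefore congruent to $1$ modulo $I_n^w$. Hence $\rho$ sends $j$-chains to elements of weight at least $jw$, which vanish in $\oper{O}$ for $j\geq2$. The composite $A_\infty\to\oper{O}$ defined by $\rho$ thus corresponds to the Maurer-Cartan element
\[\xi=\pm(f-1)\in\oper{O}(3)_1.\]
The trivial map corresponds to $0$. We have to show that $\xi=0$.

As $A_\infty$ is cofibrant and $\oper{O}[t,dt]$ is a path object, the hypothesis gives a map $A_\infty\to\oper{O}[t,dt]$ joining these two maps. The image of $m_2$ has constant component in $\oper{O}(2)_0[t]$, because $d$ vanishes on $1$-chains. So $0$ and $\xi$ are the ends of a Maurer-Cartan element of $\g[t,dt]$. For a nilpotent dg Lie algebra in characteristic zero, this implies that they are gauge equivalent (see for instance \cite{DP16}). That is, for some $h\in\g^0$,
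\[\xi=e^h\cdot0=-\sum_{k\geq0}\frac{\on{ad}_h^k(\partial h)}{(k+1)!}.\]

Suppose that $h$ has weight at least $v$, with $1\leq v\leq w$. Then $\partial h=-\xi$ in $\on{gr}^v\g$. This class lies in $A^3$ and is killed by $\ell$, since the linking numbers of $f$ vanish. Lemma \ref{lemm: lifting} gives a cocycle $h'$ such that $h-h'$ has weight at least $v+1$. As $e^{-h'}\cdot0=0$, we may replace $h$ by $\log(e^he^{-h'})$, which has weight at least $v+1$. After $w$ such steps we have $h=0$, and so $\xi=0$.
\end{proof}

\subsection{Proof of Theorem \ref{theo: stable}}

Let $\iota:\pab\to\h{\pab}$ be the completion map, and suppose that $g\in\pgt_p$ acts trivially. By Lemma \ref{lemm: action}, $\iota$ and $g\iota$ induce homotopic maps of operads in spectra
\[\Sigma^\infty_+B\pab\to\lim\nolimits_rL_p\Sigma^\infty_+B\pab_r.\]
The spectra $H\ZZ_p\wedge\Sigma^\infty_+B\pab_r(n)$ are $p$-complete, their homotopy groups being finitely generated $\ZZ_p$-modules. So the Hurewicz maps factor naturally through $L_p$. Composing with them and extending scalars, we obtain homotopic maps of operads in $H\ZZ_p$-modules
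\[H\ZZ_p\wedge\Sigma^\infty_+B\pab\to\lim\nolimits_rH\ZZ_p\wedge\Sigma^\infty_+B\pab_r.\]

We now identify $H\ZZ_p$-modules with chain complexes, where the tower is one of surjections, and then invert $p$. Over a field of characteristic zero, the $\infty$-category of operads in chain complexes is the localization of the category of dg operads at the quasi-isomorphisms \cite[Theorem 4.1.1]{Hin15}. Hence the two maps
\begin{equation}\label{eq: chains}
\iota_*,\ (g\iota)_*:\Ch(\pab,\QQ_p)\to\hCh(\pab)
\end{equation}
agree in the homotopy category of dg operads.

Let $\tau:12\to21$ be the braiding, and write $g(\tau)=\tau\circ z(\mu)^\nu$. The twist $z(\mu)$ is the composite of $\tau$ with its image under the transposition, so $g(z(\mu))=z(\mu)^{1+2\nu}$. Its class spans $H_1(\hCh(\pab(2)))\cong\QQ_p$. Since the maps \eqref{eq: chains} agree on homology, $\nu=0$ and $g$ fixes $\tau$.

Next, forget the symmetric group actions and arity $0$ in \eqref{eq: chains}. Let $\pab'(n)$ be the full subgroupoid of $\pab(n)$ on the objects of $\oper{K}(n)$. The inclusion $\hCh(\pab')\to\hCh(\pab)$ is a quasi-isomorphism, and the restrictions of both maps to $\Ch(\oper{K},\QQ_p)$ factor through it. So these restrictions agree in the homotopy category as maps to $\hCh(\pab')$. Forgetting parentheses defines a map of non-symmetric operads $\pab'\to PB$. It takes $\iota|_{\oper{K}}$ to the trivial map, and $g\iota|_{\oper{K}}$ to a map $\rho$ as in Proposition \ref{prop: associator}. Thus $\rho(a)=1$, which means that $g$ fixes $a$.

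Every parenthesized braid is a composite of changes of parentheses and elementary crossings, so $a$ and $\tau$ generate $\pab$ as an operad in groupoids. Therefore $g\iota=\iota$, and $g=1$ by continuity. \qed

\end{document}
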